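\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\nabla_{\mathrm{sym}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp lifespan and regularity estimates for a capillary Stokes drop in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous drop in $\R^n$, $n\ge2$, that is surrounded by vacuum and moves by quasi-steady Stokes flow under surface tension. We show that the radius $r_t$ in the uniform ball condition obeys a differential inequality in which no derivative of the curvature appears. It follows that the drop stays regular for a time at least $c_n\vartheta r_0^{2n-1}/P_0^2$, where $\vartheta$ is the viscosity and $P_0$ the initial perimeter. This bound is optimal in every dimension, and so is a refinement involving the diameter and the interior radius. On the same time interval we obtain estimates of all orders and the optimal H\"older exponent of $t\mapsto r_t$. For planar drops with curvature in $H^1$ this exponent is $1/2$.
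\end{abstract}

\section{Introduction}

A very viscous drop relaxes under surface tension by a gradient flow of its perimeter. The local theory of this flow is well developed. Exact planar solutions go back to Hopper \cite{Hop}. G\"unther and Prokert \cite{GP} proved well-posedness near smooth strictly star-shaped domains in any dimension, and Solonnikov \cite{Sol} treated $C^{3+\alpha}$ domains in $\R^3$. Analyticity is studied in \cite{EP} and the two-phase problem in \cite{PS}. For planar graphs, Matioc and Prokert \cite{MP} used layer potentials to reach all subcritical spaces $H^s$, $s>3/2$.

These results do not tell how long a drop of given geometry remains regular. Kampschulte, Niinikoski and Schwarzacher \cite{KNS} addressed this question in the plane by higher order energy estimates. Let $r_t$ be the maximal radius in the uniform ball condition (UBC), $P_t$ the perimeter and $\kappa_t$ the curvature. Their main theorem states that $r_t\ge r_0/2$ and
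\[
|r_t-r_s|\le \frac{C(P_0,\|\pa_\tau\kappa_0\|_{L^2})}{r_0^8}\Big(\frac{|t-s|}{\vartheta}\Big)^{1/3}
\quad\text{for}\quad s,t<\vartheta\, c(P_0,\|\pa_\tau\kappa_0\|_{L^2})\min\{r_0^{17},r_0^{27}\}.
\]
They leave higher orders and higher dimensions open. Here we remove the derivative of the curvature from the time bound, find the optimal time and the optimal exponent, and treat all orders and dimensions.

\medskip\noindent{\bf The setting:} Let $\Omega_t\subset\R^n$ be bounded connected domains with boundary $\Gamma_t$ and outer normal $\nu$. We write $A=\nabla_\Gamma\nu$ for the second fundamental form and $H=\tr A$. With the stress $\sigma(u,p)=2\vartheta\sym u-pI$, the problem is
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\dv\sigma(u,p)=0,\qquad \dv u&=0&&\text{in }\Omega_t,\\
\sigma(u,p)\nu&=-H\nu&&\text{on }\Gamma_t,\\
\text{normal velocity}&=\ip u\nu&&\text{on }\Gamma_t.
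\end{aligned}\right.
\end{equation}
Besides $r_t$ and $P_t$ we use the diameter $D_t$ and the \emph{interior radius} $\rho_t\ge r_t$. This is the largest $\rho$ such that the principal curvatures lie in $[-1/\rho,1/\rho]$ and every boundary point is touched by a ball of radius $\rho$ contained in $\Omega_t$. Unlike $r_t$, it does not see narrow gaps outside the fluid. Constants $c,C>0$ depend only on $n$ unless we say otherwise.

\begin{thm}\label{thm:main}
Let $(\Omega_t,u,p)_{t\in[0,T)}$ be a $C^3$-regular solution of \eqref{eq:main} in $\R^n$, $n\ge2$ (Definition \ref{def:sol}). Then $r_t$ and $\rho_t$ are locally Lipschitz, and for almost every $t$
\begin{equation}\label{eq:ode}
\vartheta\,\dot r_t\ge-C\frac{P_tD_t}{\rho_t^n},\qquad
\vartheta\,\dot\rho_t\ge-C\Big(\frac{P_t}{\rho_t^{n-1}}\Big)^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{eq:power}
r_t^{2n-1}\ge r_s^{2n-1}-CP_0^2\,\frac{t-s}{\vartheta}\qquad\text{for all }0\le s\le t<T.
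\end{equation}
Moreover $r_t\ge r_0/2$ for $t<\min\{T,T^*\}$, where
\begin{equation}\label{eq:Tstar}
T^*=c\,\vartheta\,\frac{r_0\,\rho_0^n}{P_0D_0}\ \ge\ c'\,\vartheta\,\frac{r_0^{2n-1}}{P_0^2}.
\end{equation}
\end{thm}

Thus $r_t$ decreases at most at a Lipschitz rate. It can increase faster, since curvature peaks are smoothed out. Only for this direction do we need more of the initial data. We regard $A$ as a matrix field and write $[A]_\alpha$ for its H\"older seminorm with respect to the intrinsic distance on the components of the boundary.

\begin{thm}\label{thm:reg}
In the setting of Theorem \ref{thm:main} let $N=P_0/r_0^{n-1}$ and $0\le s,t<\min\{T,T^*\}$.
\begin{itemize}
\item[(i)] Let $0<\alpha<1$ and $K_0=[A_0]_\alpha+N^{\frac{n+1}2+\alpha}r_0^{-1-\alpha}$. Then, with $C=C(n,\alpha)$,
\[
[A_t]_\alpha\le CK_0,\qquad \Big|\frac1{r_t}-\frac1{r_s}\Big|\le CK_0\Big(\frac{|t-s|}\vartheta\Big)^\alpha .
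\]
\item[(ii)] If the solution is smooth, $j\ge1$ and $t\ge\theta\vartheta r_0>0$, then $|\nabla_\Gamma^jA_t|\le C(n,j,N,\theta)\,r_0^{-1-j}$.
\end{itemize}
Furthermore, every smooth $\Omega_0$ is the initial domain of a smooth solution for which either $T=\infty$ or $r_t\to0$ as $t\to T$. For this solution $T\ge T^*$.
\end{thm}

In the plane $[A_0]_{1/2}\le C(\|\pa_\tau\kappa_0\|_{L^2}+r_0^{-3/2})$ and $r_t\le P_0$. The estimate of \cite{KNS} therefore improves to
\[
|r_t-r_s|\le CP_0^2\Big(\|\pa_\tau\kappa_0\|_{L^2}+\frac{P_0^2}{r_0^{7/2}}\Big)\Big(\frac{|t-s|}\vartheta\Big)^{1/2}
\quad\text{for}\quad s,t<\min\Big\{T,\ c\,\vartheta\frac{r_0^3}{P_0^2}\Big\}.
\]
Neither the time nor the H\"older exponent can be improved.

\begin{thm}\label{thm:sharp}
Let $n\ge2$.
\begin{itemize}
\item[(i)] Given any bounded $C^3$ domain, there is a smooth domain $\Omega_0$, diffeomorphic to a ball and with the same values of $r,\rho,P,D$ up to dimensional factors, such that every $C^3$-regular solution starting from $\Omega_0$ has $T\le CT^*$ and $\rho_t\ge\rho_0/2$ on $[0,T)$.
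\item[(ii)] Let $0<\alpha<1$. There are smooth solutions, with initial domains converging to a ball in $C^2$ and with $[A_0]_\alpha$ bounded, and times $t\to0$, such that $r_t-r_0\ge c(n,\alpha)(t/\vartheta)^\alpha$. For $n=2$ and $\alpha=1/2$ the norms $\|\pa_\tau\kappa_0\|_{L^2}$ are bounded too.
\end{itemize}
\end{thm}

The drops in (i) run into self-contact with bounded curvature. Taking a capped cylinder as the given domain shows that the second bound in \eqref{eq:Tstar} is optimal as well. We do not claim that the second inequality in \eqref{eq:ode} is optimal.

The proof of Theorem \ref{thm:main} is pointwise. In coordinates tangent at a boundary point, the classical layer potential representation \cite{Lad} shows that the normal component of $u$ equals $-\frac1{2\vartheta}(-\Delta)^{1/2}$ of the height function, up to an affine function and a quadratic error. Bounded curvature suffices to control this error. A nonlocal maximum principle in the spirit of \cite{CC} then applies to the largest principal curvature. Necks and gaps are handled with the two-point function used for curvature flows in \cite{And,JN}, and with chains of balls as in \cite[Appendix B]{KNS}. The examples for Theorem \ref{thm:sharp}(i) are made of fluid rods that bend like bimetallic strips.

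Sections \ref{sec:pre} and \ref{sec:sol} contain preliminaries and the concept of solution. The three theorems are proved in Sections \ref{sec:point}, \ref{sec:reg} and \ref{sec:sharp}. The appendix recalls the proof of local existence, which the a priori estimates do not use.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $x=(x',x_n)$, and $B_a'$ is the ball of radius $a$ about $0$ in $\R^{n-1}$. We fix $\chi\in C_c^\infty(B_9';[0,1])$ with $\chi=1$ on $B_8'$, and set $\Lambda=(-\Delta)^{1/2}$ on $\R^{n-1}$. A \emph{rigid field} is an affine vector field with skew gradient. The operator norm of $A$ is $|A|$, and $m=\max_\Gamma|A|$. The notation $a\asymp b$ means $cb\le a\le Cb$.

In this section $\Omega$ is a bounded connected $C^3$ domain. By the Jordan--Brouwer theorem, each component of $\R^n\setminus\overline\Omega$ has connected boundary. Hence two boundary points lie on the same component of $\Gamma$ if they realise the diameter, or if they are touched by the same exterior ball.

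\subsection{The uniform ball condition}

For distinct $x,y\in\Gamma$ let
\[
S(x,y)=\frac{2\ip{x-y}{\nu(x)}}{|x-y|^2}.
\]
The ball $B_a(x\mp a\nu(x))$ contains $y$ exactly when $\pm S(x,y)>1/a$. Also $S(x,y)\to\ip{Ae}e$ when $y\to x$ in the unit direction $e$. Therefore
\begin{equation}\label{eq:radii}
1/r=\sup|S|,\qquad 1/\rho=\max\{m,\sup S\},\qquad r\le\rho\le1/m .
\end{equation}
The following dichotomy is standard, compare \cite[Proposition 2.2]{KNS}.

\begin{lemma}\label{lem:neck}
If $\rho<1/m$, there are $x,y\in\Gamma$ with $y=x-2\rho\nu(x)$. If $r<\rho$, there are $x,y\in\Gamma$ with $y=x+2r\nu(x)$.
\end{lemma}

\begin{proof}
Let $S_0=1/\rho$ in the first case and $S_0=-1/r$ in the second. Since $|S_0|>m$, the extremal value $S_0$ of $S$ is attained at some pair $x\ne y$. Differentiation in $x$ shows that $A-S_0I$ annihilates the tangential part of $x-y$. This part must vanish, so $x-y=2\nu(x)/S_0$.
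\end{proof}

\emph{Tangent coordinates} at $x\in\Gamma$ are Euclidean coordinates in which $x=0$ and $\nu(x)=e_n$. We put $x^*=x-5\nu(x)$.

\begin{lemma}\label{lem:geom}
Let $\rho\ge100$.
\begin{itemize}
\item[(i)] In tangent coordinates at $x$, the boundary contains the graph of a function $h=h_x$ on $B_{10}'$ with $h(0)=0$, $\nabla h(0)=0$ and $|\nabla^2h|\le1/50$. The set $G_x=\{|y'|<10,\ -10<y_n<h(y')\}$ lies in $\Omega$ and is star-shaped with respect to $B_1(x^*)$.
\item[(ii)] The collar $\{z\in\Omega:\operatorname{dist}(z,\Gamma)<10\}$ has volume comparable to $P$. Moreover $c\le P\le CD^n$, and $\mathcal H^{n-1}(\Gamma\cap B_{20}(z))\le C$ for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating the bound $|A|\le1/100$ along rays gives $|\nabla h(y)|(1+|\nabla h(y)|^2)^{-1/2}\le|y|/100$. So the local graph extends to $B_{10}'$ with the stated bound. The interior ball at a point of the graph contains the open vertical segment of length $100$ below that point, whence $G_x\subset\Omega$. Star-shapedness follows from $|h|\le1$ and $|\nabla h|\le1/5$.

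By the interior ball condition, $(x,s)\mapsto x-s\nu(x)$ maps $\Gamma\times(0,10)$ bijectively onto the collar. Its Jacobian is comparable to $1$. Together with (i) this gives (ii).
\end{proof}

\subsection{Domain independent inequalities}

Let $u\in H^1(\Omega;\R^n)$. If $B_1(z)\subset\Omega$, let $R[z]$ be the $L^2(B_1(z))$-projection of $u$ onto the rigid fields. For $\rho\ge100$, Korn's inequality on star-shaped domains \cite{KO} gives
\begin{equation}\label{eq:korn}
\|u-R[x^*]\|_{H^1(G_x)}\le C\|\sym u\|_{L^2(G_x)}.
\end{equation}
A \emph{chain} is a sequence of balls $B_1(z_0),\dots,B_1(z_L)\subset\Omega$ with $|z_{i+1}-z_i|\le1$ such that no point lies in more than $C$ of them.

\begin{lemma}\label{lem:chain}
Let $\rho\ge100$. For a chain, the rigid field $W=R[z_L]-R[z_0]$ satisfies
\begin{equation}\label{eq:chain}
D^{-1}\max_{\overline\Omega}|W|+|\nabla W|\le C\sqrt L\,\|\sym u\|_{L^2(\Omega)}.
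\end{equation}
If $x,y$ lie on the same component of $\Gamma$, then $x^*$ and $y^*$ are joined by a chain with $L\le CP$. In particular $D\le CP$.
\end{lemma}

\begin{proof}
Let $W_i=R[z_{i+1}]-R[z_i]$. Korn's inequality on the two balls, and the equivalence of norms of rigid fields on their intersection, give
\[
|W_i(z_i)|+|\nabla W_i|\le C\|\sym u\|_{L^2(B_1(z_i)\cup B_1(z_{i+1}))}.
\]
Summing and using the Cauchy--Schwarz inequality proves \eqref{eq:chain}.

For a component $\Gamma'$ choose a maximal $\frac13$-separated subset of the connected set $\{x^*:x\in\Gamma'\}$. The balls of radius $\frac16$ about its points are disjoint and lie in the collar, so there are at most $CP$ of them. The balls of radius $\frac12$ cover the connected set. This gives the chain.
\end{proof}

We use two standard linear estimates. Let $j\ge0$ and $0<\alpha<1$, and write $\|\cdot\|_{j,\alpha}$ for the $C^{j,\alpha}$ norm.

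The first is the local Schauder estimate for the traction problem \cite{ADN,GM}. Let $\|h\|_{j+1,\alpha;B_9'}\le1$, let $G^a=\{|y'|<a,\ h(y')-a<y_n<h(y')\}$, and let $a<b\le9$. Suppose that $\dv(2\sym w-qI+F)=0$ and $\dv w=f$ weakly in $G^b$, with $(2\sym w-qI+F)\nu=g$ on the graph. Then
\begin{equation}\label{eq:schauder}
\|w\|_{j+1,\alpha;G^a}+\|q\|_{j,\alpha;G^a}\le C\big(\|(F,f,g)\|_{j,\alpha}+\|w\|_{H^1(G^b)}+\|q\|_{L^2(G^b)}\big),
\end{equation}
where $C=C(n,j,\alpha,a,b)$.

The second concerns bounded solutions of $\pa_tg+\frac12\Lambda g=f$ on $[0,t]\times\R^{n-1}$ with $t\le1$:
\begin{equation}\label{eq:poisson}
\|g(t)\|_{j+1,\alpha}\le C(n,j,\alpha)\Big(\|g(0)\|_{j+1,\alpha}+\sup_{s\le t}\|f(s)\|_{j,\alpha}\Big).
\end{equation}
It follows from Duhamel's formula, because on frequencies $|\xi|\asymp2^i$ the operator $e^{-t\Lambda/2}$ has $L^\infty$ norm at most $Ce^{-c2^it}$.

\section{Concept of solution}\label{sec:sol}

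\subsection{Regular solutions}

We use the $n$-dimensional form of \cite[Definition 3.2 and Proposition A.1]{KNS}.

\begin{defi}\label{def:sol}
A classical solution $(\Omega_t,u,p)_{t\in[0,T)}$ of \eqref{eq:main} is \emph{$C^k$-regular} if the following hold. Each $\Omega_t$ is of class $C^k$, and $p(t)\in C^{k-1}(\overline\Omega_t)$. The functions $u,\dots,\nabla^ku$ are jointly continuous up to the boundary. Finally, $\Gamma_t=\Phi_t(\Gamma_0)$ for a family of embeddings $\Phi\in C^1([0,T);C^k(\Gamma_0;\R^n))$ with $\pa_t\Phi_t=u\circ\Phi_t$. The curves $t\mapsto\Phi_t(x)$ are called \emph{particles}. A solution is \emph{smooth} if it is $C^k$-regular for all $k$.
\end{defi}

We do not normalise the rigid part of $u$. If $R(t)$ is a continuous family of rigid fields, its flow consists of isometries. Pulling back $(\Omega_t,u-R(t),p)$ by this flow gives another solution with congruent domains. We call this passing to the \emph{frame of $R$}.

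For $\lambda>0$, the domains $\lambda^{-1}\Omega_{\lambda\vartheta t}$ with the fields $\vartheta u(\lambda\vartheta t,\lambda x)$ and $\lambda p(\lambda\vartheta t,\lambda x)$ form a solution with viscosity $1$. Our estimates are invariant under this scaling, so \textbf{from now on $\vartheta=1$}.

Integration by parts gives, for smooth fields $v$,
\begin{equation}\label{eq:weak}
\int_{\Omega_t}\sigma(u,p):\nabla v=-\int_{\Gamma_t}H\ip\nu v=-\int_{\Gamma_t}\dv_\Gamma v .
\end{equation}
In particular $\dot P_t=\int_{\Gamma_t}\dv_\Gamma u=-2\|\sym u\|_{L^2}^2\le0$.

\begin{prop}\label{prop:local}
Every smooth bounded domain is the initial domain of a smooth solution on some time interval, with $\int_{\Omega_t}u=0$ and $\int_{\Omega_t}\nabla u$ symmetric.
\end{prop}

This is known in the settings of \cite{GP,Sol}. The usual argument applies to any smooth domain and is given in the appendix.

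\subsection{Evolution of extremal quantities}

\begin{lemma}\label{lem:deriv}
For a $C^3$-regular solution, $r,\rho,m$ and $D$ are locally Lipschitz in time. At a time where all four are differentiable, the following hold.
\begin{itemize}
\item[(i)] Suppose that $\varsigma\ip{A(x)e}e=m$, where $e$ is a unit tangent vector and $\varsigma=\pm1$. In tangent coordinates at $x$ let $w(y)=(u-R)(y,h_x(y))$, with any rigid field $R$. Then
\[
\dot m=-\varsigma\,\pa_e^2w_n(0)-2m\ip{\pa_ew(0)}e .
\]
\item[(ii)] The number $\ip{u(x)-u(y)}{x-y}/|x-y|$ equals $2\dot\rho$ for the first pair in Lemma \ref{lem:neck}, equals $2\dot r$ for the second pair, and equals $\dot D$ for a pair realising the diameter.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\ip{\Phi_t(x)-\Phi_t(y)}{\nu(\Phi_t(x))}$ vanishes at $y=x$ together with its $y$-gradient. So does its time derivative, which is $C^2$ in $y$. Hence the functions $t\mapsto S(\Phi_t(x),\Phi_t(y))$ are $C^1$ and locally equi-Lipschitz. The same is true of the distances between particles, and of the normal curvatures $-\ip{\gamma''}\nu/|\gamma'|^2$ of curves $\gamma$ carried by the flow. So $1/r$, $1/\rho$, $m$ and $D$ are locally Lipschitz, as suprema of such functions.

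Where a supremum is differentiable, its derivative equals that of any member attaining it. For (i) take $\gamma(s)=(se,h_x(se))$. The term with $\pa_t\nu$ drops out because $\gamma''(0)$ is normal, and a rigid field contributes nothing. For (ii) differentiate $1/|S|$ or $|x-y|$. Again $\pa_t\nu$ drops out, because $x-y$ is normal.
\end{proof}

\section{Pointwise curvature estimates}\label{sec:point}

In the first two subsections we consider a $C^3$-regular solution at a fixed time at which $\rho\ge100$.

\subsection{Expansion of the velocity at a boundary point}

For $x\in\Gamma$ let $R_x=R[x^*]+u(x)-R[x^*](x)$. This rigid field agrees with $u$ at $x$.

\begin{prop}\label{prop:exp}
Let $w=u-R_x$ and $M=1+\|\sym u\|_{L^2(G_x)}$. Then
\begin{equation}\label{eq:low}
|u(x)-R[x^*](x)|+\|w\|_{H^1(G_x)}+\|p\|_{L^2(G_x)}\le CM.
\end{equation}
In tangent coordinates at $x$ write $w(y)=(w'(y),w_n(y))$ for $w(y,h(y))$. There is an affine function $L$ such that for $|y|\le1$
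\begin{gather}
|w(y)|\le CM|y|^{1/2},\qquad |w'(y)|\le CM|y|,\label{eq:tang}\\
\big|w_n(y)+\tfrac12\Lambda(\chi h)(y)-L(y)\big|\le CM|y|^2.\label{eq:norm}
\end{gather}
\end{prop}

\begin{proof}
In Steps 1 and 2 we take $w=u-R[x^*]$ instead. Then $\|w\|_{H^1(G_x)}\le CM$ by \eqref{eq:korn}, and the trace of $w$ is bounded by $CM$ in $L^2(B_9')$. Let $\tilde\chi$ be the product of $\chi(y')$ with a smooth function of $y_n$ that equals $1$ for $y_n\ge-8$ and $0$ for $y_n\le-9$.

\textbf{Step 1: A local integral equation.} Since $\nabla p=2\dv\sym u$, Bogovski\u\i's operator \cite[Section III.3]{Gal} bounds $p$ minus its mean by $CM$ in $L^2(G_x)$. To bound the mean, test the equations on $G_x$ with $\tilde\chi e_n$, and use $|H|\le C$ and $\int_{G_x}\pa_n\tilde\chi=\int\chi\ge c$. This gives $\|p\|_{L^2(G_x)}\le CM$.

Let $\cE$ be the fundamental solution of $-\Delta$ in $\R^n$ and $s_n=|\mathbb S^{n-1}|$. The Stokes flow due to a point force $f$, and its stress, are
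\[
U(Z)f=\frac12\cE(Z)f+\frac{\ip Zf Z}{2s_n|Z|^n},\qquad -\frac n{s_n}\frac{\ip Zf\,Z\otimes Z}{|Z|^{n+2}}.
\]
For $y,z\in B_9'$ put $Z=(y-z,h(y)-h(z))$ and $\mathbf n=(-\nabla h(z),1)$. Apply Green's identity on $G_x$, with the weight $\tilde\chi$, to $w$ and the point force flow with pole $(y,h(y))$. A small half ball around the pole contributes $\frac12w(y)$. For $|y|\le5$ we obtain
\begin{equation}\label{eq:bie}
w(y)=-2\int\chi(z)H(z)\,U(Z)\mathbf n\,dz-\frac{2n}{s_n}\int\chi(z)\frac{\ip Z{\mathbf n}\ip Z{w(z)}}{|Z|^{n+2}}Z\,dz+F(y).
\end{equation}
Here $F$ collects the volume integrals containing $\nabla\tilde\chi$. They are linear in $(w,\sigma)$ and supported away from the pole, so $\|F\|_{C^2(B_5')}\le CM$.

The bound on $\nabla^2h$ gives $|Z|\asymp|y-z|$ and
\begin{equation}\label{eq:Zn}
\begin{gathered}
|\nabla_y^j\ip Z{\mathbf n}|\le C|y-z|^{2-j}\quad(j=0,1,2),\\
|Z_n|\le(|y|+|z|)|y-z|,\qquad |H(z)+\Delta h(z)|\le C|z|^2 .
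\end{gathered}
\end{equation}

\textbf{Step 2: H\"older continuity.} Both kernels in \eqref{eq:bie} are bounded by $C|y-z|^{3/2-n}$, and their $y$-gradients by $C|y-z|^{1/2-n}$. This covers the logarithm for $n=2$. In $\R^{n-1}$ these are the bounds for a Riesz potential of order $\frac12$. By Young's inequality,
\[
\|w\|_{L^{q'}(B_a')}\le C_{a,b}\big(\|w\|_{L^q(B_b')}+M\big)\qquad\text{for } a<b\le5,\quad \tfrac1q-\tfrac1{q'}=\tfrac1{2n}.
\]
After $n$ steps we have $|w|\le CM$ on $B_4'$. One more use of \eqref{eq:bie} gives $\|w\|_{C^{1/2}(B_3')}\le CM$. This proves \eqref{eq:low} and the first part of \eqref{eq:tang}.

We now return to $w=u-R_x$. Equation \eqref{eq:bie} holds for it with the same bound on $F$, and $|w(z)|\le CM|z|^{1/2}$ on $B_3'$. Hence
\[
\mu(z)=|z|^{3/2-n}+|w(z)|\,|z|^{1-n}\qquad\text{satisfies}\qquad\int_{B_9'}\mu\le CM .
\]

\textbf{Step 3: Taylor expansion.} Let $\cK_1(y,z)$ be the tangential part of the sum of the two integrands in \eqref{eq:bie}. Let $\cK_2(y,z)$ be its $n$-th component minus $\chi(z)\cE(y-z,0)\Delta h(z)$. Explicitly,
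\begin{align*}
\cK_1&=\chi H\cE(Z)\nabla h(z)-\chi\,\mathcal R\,Z',\\
\cK_2&=-\chi(H+\Delta h)\cE(Z',0)-\chi H\big(\cE(Z)-\cE(Z',0)\big)-\chi\,\mathcal R\,Z_n,
\end{align*}
where
\[
\mathcal R=\frac{\ip Z{\mathbf n}}{s_n|Z|^n}\Big(H+\frac{2n\ip Z{w(z)}}{|Z|^2}\Big),\qquad
\cE(Z)-\cE(Z',0)=-\frac{Z_n^2}{s_n}\int_0^1\frac{s\,ds}{(|Z'|^2+s^2Z_n^2)^{n/2}}.
\]
If $|y|\le|z|/2$, then $|Z|\asymp|z|$ and $|\nabla_y^jZ_n|\le C|z|^{2-j}$ for $j\le2$. Using this, \eqref{eq:Zn} and $|\nabla h(z)|\le|z|$, we find for $l=1,2$ and $|y|\le1$
\begin{align*}
|\nabla_y^j\cK_l|&\le C|z|^{l-j}\mu(z)&&\text{if }|z|\ge2|y|,\ 0\le j\le l,\\
|\cK_l|&\le CM\big(|y|^l|y-z|^{3/2-n}+|y|^{l-1}|y-z|^{2-n}\big)&&\text{if }|z|\le2|y|.
\end{align*}
Let $T_l(y,z)$ be the Taylor polynomial of $\cK_l(\cdot,z)$ at $y=0$ of degree $l-1$. The first bound gives $|\cK_l-T_l|\le C|y|^l\mu(z)$ for $|z|\ge2|y|$, and $|T_l|\le C|y|^l\mu(z)$ for $|z|\le2|y|$. The second gives $\int_{|z|\le2|y|}|\cK_l|\,dz\le CM|y|^l$. So $\int\cK_l\,dz$ differs from a polynomial of degree $l-1$ by at most $CM|y|^l$.

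Since $w(0)=0$, the case $l=1$ completes \eqref{eq:tang}. For $l=2$, note that $\cE(\cdot,0)$ has Fourier symbol $1/(2|\xi|)$ on $\R^{n-1}$. Thus $\cE(\cdot,0)*\Delta(\chi h)=-\frac12\Lambda(\chi h)$. The function $\Delta(\chi h)-\chi\Delta h$ is bounded and vanishes on $B_8'$, so its potential is bounded in $C^2(B_1')$. This proves \eqref{eq:norm}.
\end{proof}

\begin{cor}\label{cor:energy}
We have $\|\sym u\|_{L^2(\Omega)}\le C\sqrt P$, and hence $M\le C\sqrt P$. If $x,y$ lie on the same component of $\Gamma$, then
\begin{equation}\label{eq:speed}
|u(y)-R[x^*](y)|\le CPD.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:tang}, $|\dv_\Gamma u(x)|\le C(1+\|\sym u\|_{L^2(G_x)})$. Since $G_x\subset B_{20}(x)$, Lemma \ref{lem:geom}(ii) and Fubini's theorem give $\int_\Gamma\|\sym u\|^2_{L^2(G_x)}\le C\|\sym u\|^2_{L^2(\Omega)}$. Now \eqref{eq:weak} yields
\[
2\|\sym u\|^2_{L^2(\Omega)}=-\int_\Gamma\dv_\Gamma u\le CP+C\sqrt P\,\|\sym u\|_{L^2(\Omega)},
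\]
which is the first claim. The second follows from \eqref{eq:low} at $y$ and Lemma \ref{lem:chain}.
\end{proof}

\subsection{A maximum principle for the curvature}

\begin{prop}\label{prop:max}
At a time as in Lemma \ref{lem:deriv}, let $|A(x)|=m$. In tangent coordinates at $x$,
\[
\dot m\le-c\int_{B_8'}\frac{m-|A(y,h(y))|}{|y|^n}\,dy+C\sqrt P .
\]
\end{prop}

\begin{proof}
Choose $e$ and $\varsigma$ as in Lemma \ref{lem:deriv}(i) and set
\[
g=\varsigma\,\pa_e^2(\chi h)+\chi\cdot(m+|y|^2)\in C_c^1(B_9').
\]
We have $|\pa_e^2h|\le|A|(1+|\nabla h|^2)^{3/2}\le|A|+|y|^2$. Thus $g\ge m-|A|\ge0$ on $B_8'$. Also $|g|\le C$ and $g(0)=0$. In particular $g(y)=o(|y|)$ as $y\to0$.

Let $\varphi_\delta\ge0$ be a standard mollifier supported in $B_\delta'$. Test \eqref{eq:norm} with $\pa_e^2\varphi_\delta$ and use that $\Lambda(\chi\cdot(m+|y|^2))$ is bounded. This gives
\[
\varsigma\int\varphi_\delta\,\pa_e^2w_n\ge-\frac12\int g\,\Lambda\varphi_\delta-CM.
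\]
On $B_\delta'$ we have $|\Lambda\varphi_\delta|\le C\delta^{-n}$, so this ball contributes $o(1)$ as $\delta\to0$. Outside it,
\[
-\Lambda\varphi_\delta(y)=c_n\int\frac{\varphi_\delta(z)}{|y-z|^n}\,dz
\]
is positive and tends to $c_n|y|^{-n}$. The region $|y|\ge8$ contributes $O(1)$. By Fatou's lemma,
\[
\varsigma\,\pa_e^2w_n(0)\ge c\int_{B_8'}\frac{m-|A|}{|y|^n}\,dy-CM.
\]
Insert this and \eqref{eq:tang} into Lemma \ref{lem:deriv}(i), and use Corollary \ref{cor:energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a time as in Lemma \ref{lem:deriv} and rescale so that $\rho=100$.

If $\rho=1/m$, then $\rho$ touches $1/m$ from below. Hence $\dot\rho=-\rho^2\dot m\ge-C\sqrt P$ by Proposition \ref{prop:max}. If $\rho<1/m$, take the first pair $x,y$ of Lemma \ref{lem:neck}. The points $x^*,y^*$ lie on a diameter of an interior ball, so they are joined by a chain of bounded length. Rigid fields do not contribute to $\ip{u(x)-u(y)}{x-y}$. Hence Lemma \ref{lem:deriv}(ii), \eqref{eq:chain}, \eqref{eq:low} and Corollary \ref{cor:energy} give $|\dot\rho|\le C\sqrt P$.

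If $r=\rho$, then $\dot r=\dot\rho$, and we note that $\sqrt P\le CPD$. If $r<\rho$, the second pair of Lemma \ref{lem:neck} lies on one component of $\Gamma$, and \eqref{eq:speed} gives $|\dot r|\le CPD$. In the same way $|\dot D|\le CPD$.

Scaling back, we obtain \eqref{eq:ode} and, almost everywhere,
\begin{equation}\label{eq:twosided}
|\dot D|\le C\frac{PD}{\rho^n},\qquad |\dot r|\le C\frac{PD}{\rho^n}\quad\text{if }r<1/m .
\end{equation}
Lemma \ref{lem:chain} gives $D\le CP/\rho^{n-2}$, so $PD/\rho^n\le CP_0^2/r^{2n-2}$. This proves \eqref{eq:power} and the inequality in \eqref{eq:Tstar}.

Finally, $\frac d{dt}\rho^{(n+1)/2}\ge-C\sqrt{P_0}$ and $P_0\ge c\rho_0^{n-1}$. With \eqref{eq:twosided} it follows that
\begin{equation}\label{eq:interior}
\rho_t\ge\rho_0/2\quad\text{and}\quad D_t\le2D_0\qquad\text{for }t<\min\{T,\,c\rho_0^n/P_0\}.
\end{equation}
On this interval $\dot r\ge-CP_0D_0/\rho_0^n$. Since $r_0\le D_0$, we get $r_t\ge r_0/2$ for $t<\min\{T,T^*\}$ if the constant in \eqref{eq:Tstar} is small. \qed

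\section{Uniform curvature regularity}\label{sec:reg}

Once $r_t$ is bounded below, the flow at small scales is a perturbation of $\pa_th+\frac12\Lambda h=0$. Fix $\alpha\in(0,1)$ and put
\[
X_k(t)=\sup_{x\in\Gamma_t}\|h_x\|_{k,\alpha;B_1'}.
\]
In this section constants may also depend on $k$ and $\alpha$.

\subsection{Estimates at a flat scale}

\begin{lemma}\label{lem:flat}
For $k\ge2$ there is $\eps>0$ with the following property. Consider a $C^{k+1}$-regular solution on $[0,t_1]$, $t_1\le1$, with $r_t\ge1/\eps$ and $X_{k-1}(t)\le\eps$. Let $\Theta\ge1$. Suppose that for $x\in\Gamma_t$ there are rigid fields $R_{t,x}$, continuous in $(t,x)$, such that $w=u-R_{t,x}$ satisfies
\begin{equation}\label{eq:flat}
w(x)=0,\qquad |w|\le\eps\ \text{ on }\Gamma_t\cap B_{30}(x),\qquad\|(\nabla w,p)\|_{L^2(\Omega_t\cap B_{30}(x))}\le\Theta .
\end{equation}
Then
\begin{equation}\label{eq:Xk}
X_k(t)\le C\min\{X_k(0)+\Theta,\ \Theta/t\}.
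\end{equation}
For $k=2$, the ordered principal curvatures along each particle are $\alpha$-H\"older in time with constant $C(X_2(0)+\Theta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Coordinates.} Fix a particle $x(t)$ and pass to the frame of $R_{t,x(t)}$, with tangent coordinates at $x(0)$. The particle rests at the origin. Particles starting in $B_{20}$ move by at most $\eps$, and $|S|\le\eps$. Hence the normal at the origin stays within $C\eps$ of $e_n$. So near the origin $\Gamma_t$ is the graph of a function $h(t)$ over $B_9'$, and
\[
\|h\|_{C^2}+\|h\|_{k-1,\alpha}\le C\eps,\qquad \|h\|_{k,\alpha}\le C(1+X_k),\qquad \pa_th=w_n-\ip{w'}{\nabla h}.
\]
The second bound holds because the highest derivatives enter linearly in a change of graph coordinates. By \eqref{eq:schauder} with $j=k-2$,
\begin{equation}\label{eq:wk}
\|w\|_{k-1,\alpha;G^8}+\|p\|_{k-2,\alpha;G^8}\le C(X_k+\Theta).
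\end{equation}

\textbf{Step 2: Comparison with the half space.} Let $\phi$ be the decaying harmonic extension of $-\frac12\Lambda(\chi h)$ to $\{y_n<0\}$. The pair
\begin{equation}\label{eq:half}
w^0=\phi e_n-y_n\nabla\phi,\qquad p^0=-2\pa_n\phi
\end{equation}
solves the Stokes system. On $\{y_n=0\}$ it has velocity $-\frac12\Lambda(\chi h)e_n$ and traction $\Delta(\chi h)e_n$. Its local $H^1\times L^2$ norm is at most $C\|\chi h\|_{H^2}\le C$.

Compose $(w,p)$ with $y\mapsto(y',y_n+h(y'))$ and subtract $(w^0,p^0)$. The difference solves the flat traction problem over $B_8'$ with data $(F,f,g)$. Every term of the data is a component of $\nabla w$, $p$ or $\nabla^2h$, multiplied by a smooth function of $\nabla h$ that vanishes at $0$. Since $\|\nabla h\|_{k-2,\alpha}\le C\eps$, estimate \eqref{eq:wk} gives $\|(F,f,g)\|_{k-2,\alpha}\le C\eps(X_k+\Theta)$. Therefore \eqref{eq:schauder} yields
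\[
\|w_n+\tfrac12\Lambda(\chi h)\|_{k-1,\alpha;B_7'}\le C(\eps X_k+\Theta).
\]
The transport term obeys the same bound, because on the graph
\[
\|\ip{w'}{\nabla h}\|_{k-1,\alpha}\le C\|w\|_\infty\|h\|_{k,\alpha}+C\|\nabla h\|_\infty\|w\|_{k-1,\alpha}.
\]

\textbf{Step 3: Absorption.} Let $\eta\in C_c^\infty(B_3')$ equal $1$ on $B_2'$. The commutator $[\Lambda,\eta]$ has order zero, so $\|[\Lambda,\eta](\chi h)\|_{k-1,\alpha}\le C$. We conclude that
\begin{equation}\label{eq:lin}
\|(\pa_t+\tfrac12\Lambda)(\eta h)(t)\|_{k-1,\alpha}\le C(\eps X_k(t)+\Theta).
\end{equation}
Apply \eqref{eq:poisson} to $\eta h$ and to $t\eta h$. Return to tangent coordinates at $x(t)$ and take the supremum over all particles. This gives
\[
\sup X_k\le C(X_k(0)+\Theta+\eps\sup X_k),\qquad \sup tX_k\le C(\Theta+\eps\sup tX_k).
\]
The suprema are finite by $C^{k+1}$-regularity, so \eqref{eq:Xk} follows for small $\eps$.

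For $k=2$, both $\|\eta h\|_{2,\alpha}$ and, by \eqref{eq:lin}, $\|\pa_t(\eta h)\|_{1,\alpha}$ are at most $C(X_2(0)+\Theta)$. The inequality $\|g\|_{C^2}\le C\|g\|_{1,\alpha}^\alpha\|g\|_{2,\alpha}^{1-\alpha}$ for $g=\eta(h(t)-h(s))$ gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

Normalise $r_0=200$. On the time interval considered, $r_t\ge100$ and $P_t\le CN$. The exterior ball condition gives $\Omega_t\cap B_1(x)\subset G_x$. Now magnify by $1/\lambda$, where $\lambda\le c\eps^2/N$. By Proposition \ref{prop:exp} and Corollary \ref{cor:energy}, the fields $R_x$ then satisfy \eqref{eq:flat} with $\Theta=C\sqrt N\lambda^{1-n/2}$. The magnified solution also has $r_t\ge1/\eps$ and $X_1\le\eps$.

\textbf{Step 1: Proof of (i).} Take $k=2$ and $\lambda=c\eps^2/N$. Then $X_2(0)+\Theta\le C\lambda^{1+\alpha}K_0$. Use the first bound in \eqref{eq:Xk} for magnified times $t\le1$, and the second on $[t-1,t]$ for later times. This gives $X_2\le C\lambda^{1+\alpha}K_0$ throughout. Undoing the magnification, we get $[A_t]_\alpha\le CK_0$. For the ordered principal curvatures we get
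\begin{equation}\label{eq:timeholder}
|\kappa_i(t,\Phi_t(x))-\kappa_i(s,\Phi_s(x))|\le CK_0|t-s|^\alpha .
\end{equation}
For $|t-s|\le\lambda$ this is Lemma \ref{lem:flat}. For $|t-s|\ge\lambda$ it is trivial, because $K_0\lambda^\alpha\ge c$.

Let $s<t$. By \eqref{eq:ode} and \eqref{eq:interior}, $1/r_t-1/r_s\le C(t-s)/T^*$. For the other direction let $s'$ be the first time in $[s,t]$ at which $r=1/m$, and $s'=t$ if there is none. Using \eqref{eq:twosided} on $[s,s']$ and $m_t\le1/r_t$, we find
\[
1/r_s-1/r_t\le C(t-s)/T^*+|m_{s'}-m_t|.
\]
The last term is controlled by \eqref{eq:timeholder}. Since $t-s\le T^*$ and $T^*\ge cN^{-2}$, we also have $(t-s)/T^*\le CN^{2\alpha}(t-s)^\alpha\le CK_0(t-s)^\alpha$. This proves (i).

\textbf{Step 2: Proof of (ii).} We show by induction on $k$ that $X_k(t)\le C(k,N,\theta)$ for $t\ge\theta$, for every $\theta>0$. This is clear for $k=1$. Suppose it holds for $k-1$. Choose $\lambda=\lambda(k,N,\theta)\le\theta/2$ so small that, after magnification, also $X_{k-1}\le\eps$ at all original times $t\ge\theta/2$. This is possible because $h_x$ and $\nabla h_x$ vanish at $0$. The second bound in \eqref{eq:Xk}, on unit time intervals, gives the claim for $k$.

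\textbf{Step 3: Continuation.} Take a smooth solution, normalised as in Proposition \ref{prop:local}, that cannot be extended. Suppose that $T<\infty$ and $\limsup_{t\to T}r_t>0$. Then there is $s<T$ with $T-s<c'r_s^{2n-1}/P_0^2$. Apply Theorem \ref{thm:main} and (ii) from time $s$. They bound $1/r_t$ and all derivatives of $A_t$ near $T$. Korn's inequality and Schauder estimates then bound all spatial derivatives of $u$. Hence $\Phi_t$ converges smoothly to an embedding as $t\to T$, and Proposition \ref{prop:local} extends the solution. This is a contradiction. \qed

\begin{rema}
For $n=2$ and normalised $u$, part (i) and \eqref{eq:schauder} bound $\|\nabla u\|_{L^\infty}$. The first inequality in Step 3 of the proof of \cite[Theorem 5.3]{KNS} is then linear in $\|\pa_\tau\kappa_t\|_{L^2}^2$. So the norms $\|\pa_\tau\kappa\|_{L^\infty L^2}$ and $\|u\|_{L^2H^3}$ considered there also stay bounded up to time $\min\{T,T^*\}$.
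\end{rema}

\section{Optimality}\label{sec:sharp}

\subsection{A rod that bends}

The next lemma provides a state of pure bending that changes the surface area of a rod to first order. By reciprocity, surface tension will then bend the rod.

\begin{lemma}\label{lem:rod}
For every $n\ge2$ there is a smooth domain $\cT\subset\R^n$, $1$-periodic in $x_1$ and with bounded convex sections $\cT\cap\{x_1=s\}$, with the following property. On a slightly larger domain $\cT'\supset\overline\cT$ of the same kind there are a smooth periodic symmetric matrix field $\Sigma$ and a smooth vector field $v$ such that
\begin{itemize}
\item[(a)] $\dv\Sigma=0$ and $2\sym v=\Sigma-\frac1n(\tr\Sigma)I$ in $\cT'$, and $\Sigma\nu=0$ on $\pa\cT$;
\item[(b)] $\int_{\cT\cap\{x_1=s\}}\ip{\Sigma e_1}R=\pa_2\ip R{e_1}$ for all $s$ and all rigid fields $R$;
\item[(c)] $\beta:=\int_{\pa\cT\cap\{0<x_1<1\}}\dv_\Gamma v\ne0$.
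\end{itemize}
\end{lemma}

\begin{proof}
Note that (a) implies $\dv v=0$, and $\dv_\Gamma v=\frac1{2n}\tr\Sigma$ on $\pa\cT$.

\textbf{The case $n\ge3$.} Choose a smooth bounded convex domain $\mathcal C$ in the variables $(x_2,\dots,x_n)$, even in $x_3,\dots,x_n$, with $\int_{\mathcal C}x_2=0$ and $\int_{\pa\mathcal C}x_2\ne0$. A smoothed slender cone will do. Indeed, measured from the apex, the centroid of a cone lies at the fraction $\frac{n-1}n$ of its height, and that of its lateral boundary at $\frac{n-2}{n-1}$. Let $\cT=\R\times\mathcal C$ and $I_2=\int_{\mathcal C}x_2^2$. Then Saint-Venant's bending solution
\[
\Sigma=\frac{x_2}{I_2}\,e_1\otimes e_1,\qquad
v=\frac1{2I_2}\Big(x_1x_2e_1-\frac{x_1^2}2e_2-\frac1n\Big(x_2x-\frac{|x|^2}2e_2\Big)\Big)
\]
satisfies (a)--(c).

\textbf{The case $n=2$.} Let $\cT=\{-1<x_2<a\cos\xi x_1\}$, with $\xi\in2\pi\mathbb N$ and $a$ small. Let $\psi$ be the periodic biharmonic function with $\psi=0$ on the lower boundary, $\psi=1$ on the upper boundary, and $\nabla\psi=0$ on both. The boundary is analytic, so $\psi$ extends biharmonically to a larger strip \cite{MN}. Put $\Sigma=\nabla^2\psi-\Delta\psi\,I$ and $v=\frac12\nabla\psi-\frac14\zeta$, where $\zeta$ is holomorphic with $\operatorname{Re}\zeta'=\Delta\psi$. Then (a) holds. Property (b) follows from $\Sigma e_1=(-\pa_2^2\psi,\pa_1\pa_2\psi)$ by integration in $x_2$.

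It remains to show that $\int\Delta\psi\,d\mathcal H^1\neq0$ over one period of $\pa\cT$. Let $f_+(x_1)$ be the value of $-\Delta\psi$ on the upper boundary, and $f_-(x_1)$ that of $\Delta\psi$ on the lower one. On the boundary $\nabla^2\psi=\Delta\psi\,\nu\otimes\nu$. Testing $\Delta^2\psi=0$ with $\pa_2\psi$ therefore gives $\int(\Delta\psi)^2\nu_2\,d\mathcal H^1=0$, that is,
\begin{equation}\label{eq:rellich}
\int_0^1f_+^2=\int_0^1f_-^2 .
\end{equation}
We expand in $a$, as is customary for undulating surfaces in elasticity \cite{Gao}. The solution depends smoothly on $a$, and
\[
\psi=3(x_2+1)^2-2(x_2+1)^3+a\,b(x_2)\cos\xi x_1+O(a^2).
\]
Here $(\pa_2^2-\xi^2)^2b=0$, with $b(0)=b(-1)=b'(-1)=0$ and $b'(0)=6$. Hence
\[
f_\pm=6+ab_\pm\cos\xi x_1+O(a^2),\qquad b_+=12-b''(0),\quad b_-=b''(-1).
\]
As $\xi\to\infty$, the function $b$ equals $6x_2e^{\xi x_2}$ up to exponentially small terms. So $b_+=12-12\xi+o(1)$ and $b_-=o(1)$.

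Since $\int f_\pm^2=(\int f_\pm)^2+\frac12a^2b_\pm^2+O(a^3)$, identity \eqref{eq:rellich} gives $\int(f_+-f_-)=\frac{a^2}{24}(b_-^2-b_+^2)+O(a^3)$. Including the length element of the upper boundary, we obtain
\[
-\int\Delta\psi\,d\mathcal H^1=\frac{a^2}{24}\big(b_-^2-b_+^2+36\xi^2\big)+O(a^3).
\]
The bracket equals $-108\xi^2+O(\xi)$. Choose $\xi$ large and then $a>0$ small.
\end{proof}

We fix one such rod for each $n$. Constants that depend on it are then dimensional.

\subsection{Proof of Theorem \ref{thm:sharp}(i)}

\textbf{Step 1: The domain.} Let $\ell$ and $J$ be large integers, with $J$ odd and $J\le\ell^{n-1}$. Let $\gamma>0$ be small. In a cubic lattice of fixed large mesh in $e_1^\perp$, choose a simple lattice path $z_1,\dots,z_J$ with $|z_j|\asymp\ell$. The $j$-th \emph{row} is the image of $\cT\cap\{-3<x_1<\ell+3\}$ under
\[
x\mapsto O_jx+z_j-\tfrac\ell2e_1,\qquad O_j\in O(n),\quad O_je_1=e_1,\quad O_je_2=\pm z_j/|z_j| .
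\]
The signs will be chosen in Step 4.

Join consecutive rows by U-shaped tubes of bounded size, alternately on the right and on the left. Continue the two free ends by tubes of length $O(\ell)$, the \emph{arms}. These lead outwards, then to the $x_1$-axis, and then along that axis towards the origin. They end in spherical caps of fixed radius with tips $x^\pm=\pm\gamma e_1$. All tubes have uniformly bounded geometry, and they are uniformly separated except at the tips. The resulting smooth domain $\Omega_0$ is diffeomorphic to a ball, and
\[
r_0\asymp\gamma,\qquad\rho_0\asymp1,\qquad P_0\asymp J\ell,\qquad D_0\asymp\ell,\qquad T^*\asymp\frac\gamma{J\ell^2}.
\]
Any domain scaled to $\rho=1$ has $r\le1$, $D\ge2$ and $cD\le P\le CD^n$. So these examples realise all possible parameters up to dimensional factors. This remains true under restrictions $\gamma\le c$ and $J,\ell\ge C$.

\textbf{Step 2: The shape hardly changes.} Let $t_1=3\gamma/(c_1J\ell^2)$, where $c_1>0$ is a dimensional constant with $|\beta||z_j|\ge2c_1\ell$ for all $j$. For small $\gamma$, \eqref{eq:interior} gives $\rho_t\ge\rho_0/2$ and $D_t\le2D_0$ up to time $\min\{T,t_1\}$. Suppose, for a contradiction, that $T>t_1$. The results of Sections \ref{sec:pre} and \ref{sec:point} apply on $[0,t_1]$ after a fixed dilation. Accordingly, the balls in the definitions of $R[z]$ and of chains now have a fixed small radius.

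Let $x^\pm$ also denote the particles starting at the tips, and pass to the frame of $R[(x^-)^*]$. By \eqref{eq:speed}, $|u|\le CJ\ell^2$ on $\Gamma_t$. So every particle moves by at most $\eps=C\gamma$ during $[0,t_1]$. Hence $\Omega_t$ and $\Omega_0$ agree outside the $\eps$-neighbourhood of $\Gamma_0$.

Each graph piece from Lemma \ref{lem:geom} has bounded second derivatives and stays within $C\eps$ of a corresponding piece of $\Gamma_0$. By interpolation and continuity in time, the normal along each particle changes by $O(\sqrt\eps)$. Along a normal segment of a row, successive crossings of $\Gamma_t$ would have opposite orientations, so there is only one. Thus over the rows $\Gamma_t$ is a normal graph of height $O(\eps)$ and slope $O(\sqrt\eps)$.

\textbf{Step 3: Each row bends.} Fix $t\le t_1$ and work in the coordinates of $\cT$ for one row. For $i=0,\dots,\ell$ let
\[
Q_i=\Omega_t\cap\cT'\cap\{|x_1-i|<1\},\qquad E_i=\|\sym u\|_{L^2(Q_i)}.
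\]
Fix an interior point $z$ of $\cT\cap\{x_1=0\}$, and put $R_i=R[z+ie_1]$ and $\omega_i=\pa_2\ip{R_i}{e_1}$. The sets $Q_i$ are $C^1$-small perturbations of a fixed Lipschitz domain. So the Korn and trace inequalities give
\begin{equation}\label{eq:cell}
\|u-R_i\|_{L^2(Q_i)}+\|u-R_i\|_{L^2(\pa Q_i)}\le CE_i,\qquad \|R_{i+1}-R_i\|_{C^1(Q_i)}\le C(E_i+E_{i+1}).
\end{equation}
We compute $\mathcal I=\int_{\Omega_t\cap\cT'\cap\{0<x_1<\ell\}}\Sigma:\nabla u$ in two ways.

First, $\cT'$ is contractible, so $v$ is the divergence of a skew matrix field. Cut off this potential in $-1<x_1<0$. This makes $v$ vanish for $x_1\le-1$ and keeps it divergence free. The field $v(\cdot+\ell e_1)-v$ is rigid, so the same construction makes $v$ rigid for $x_1\ge\ell+1$. The symmetric gradient of the modified field is bounded independently of $\ell$. A section of the row separates the simply connected domain $\Omega_t$. We may therefore extend the field to $\Omega_t$, by zero on one side and by a rigid field on the other. Testing \eqref{eq:weak} with it and using (a), (c) and Step 2, we get
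\[
\mathcal I=-\beta\ell+O(1+\sqrt\eps\,\ell+E_0+E_\ell).
\]

Second, let $\eta_i=(1-|x_1-i|)_+$. We have $\dv\Sigma=0$, and $|\Sigma\nu|\le C\sqrt\eps$ on $\Gamma_t$. Hence
\[
\int_{Q_i}\eta_i\,\Sigma:\nabla u=\int_{Q_i}\eta_i\,\Sigma:\nabla(u-R_i)=-\int_{Q_i}\pa_1\eta_i\,\ip{\Sigma e_1}{u-R_i}+O(\sqrt\eps E_i).
\]
Sum over $i$. On the slab $i<x_1<i+1$ the terms containing $u$ cancel. What remains is the integral of $\ip{\Sigma e_1}{R_{i+1}-R_i}$. By (b) and \eqref{eq:cell} it equals $\omega_{i+1}-\omega_i+O(\eps(E_i+E_{i+1}))$. The two outer slabs contribute $O(E_0+E_\ell)$. Comparing the two expressions for $\mathcal I$, we obtain
\begin{equation}\label{eq:bend}
\omega_\ell-\omega_0=-\beta\ell+O\Big(1+E_0+E_\ell+\sqrt\eps\,\Big(\ell+\sum_iE_i\Big)\Big).
\end{equation}

\textbf{Step 4: The gap closes.} In the coordinates of the $j$-th row, the centre of the gap is $X=\frac\ell2e_1\mp|z_j|e_2$. The first component of a rigid field does not depend on $x_1$. So \eqref{eq:cell} gives
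\begin{equation}\label{eq:lever}
\ip{(R_\ell-R_0)(X)}{e_1}=\mp|z_j|(\omega_\ell-\omega_0)+O\Big(\sum_iE_i\Big).
\end{equation}
Write $R[(x^+)^*]-R[(x^-)^*]$ as a telescoping sum along the drop, and evaluate its first component at the origin. Each row contributes \eqref{eq:lever} or its negative, according to the direction in which it is traversed. We choose the signs in Step 1 so that the main term from \eqref{eq:bend} is $-|\beta|\ell|z_j|$ for every row. The main terms then add up to at most $-2c_1J\ell^2$.

For the errors we use $\|\sym u\|_{L^2(\Omega_t)}\le C\sqrt{J\ell}$ and the Cauchy--Schwarz inequality. The sum of all $E_i$ over all rows is $O(J\ell)$. The sum of $E_0+E_\ell$ over all rows is $O(J\sqrt\ell)$. The U-shaped tubes and the arms are crossed by chains with $O(J+\ell)$ balls in total. As in \eqref{eq:chain}, they contribute $O(\ell\sqrt{J+\ell}\sqrt{J\ell})$. Finally, replacing $R[(x^\pm)^*](0)$ by $u(x^\pm)$ costs $O(J\ell)$, by \eqref{eq:chain} and \eqref{eq:low}. Altogether
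\[
\frac d{dt}\ip{x^+-x^-}{e_1}\le-J\ell^2\Big(2c_1-C\big(\sqrt\gamma+J^{-1/2}+\ell^{-1/2}\big)\Big)\le-c_1J\ell^2,
\]
provided that $\gamma\le c$ and $J,\ell\ge C$.

At time $t_1$ we thus have $\ip{x^--x^+}{e_1}\ge\gamma$. On the other hand $|x^+-x^-|\le C\gamma$ and $\nu(x^-)=e_1+O(\sqrt\gamma)$. Hence $S(x^-,x^+)\ge c/\gamma$. For small $\gamma$ this contradicts $S\le1/\rho_{t_1}\le C$. Therefore $T\le t_1\le CT^*$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}

Start from a ball of radius $400$, with curvature $\kappa_*=1/400$. In tangent coordinates at one point, add $\lambda^{2+\alpha}\varphi(y/\lambda)$ to the graph function. Here $\varphi\in C_c^\infty(B_1')$ equals $-|y|^2/2$ near $0$. As $\lambda\to0$, these domains converge to the ball in $C^2$ and $[A_0]_\alpha$ stays bounded. For $n=2$ and $\alpha=\frac12$, so does $\|\pa_\tau\kappa_0\|_{L^2}$. By Theorem \ref{thm:reg} the corresponding smooth solutions exist on a common time interval. By \eqref{eq:speed} we may choose frames in which $|u|\le C$ on $\Gamma_t$.

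By \eqref{eq:timeholder} there is $\delta\in(0,1)$, independent of $\lambda$, such that the principal curvatures along particles change by at most $\lambda^\alpha/4$ during $[0,\delta\lambda]$. On this interval $\Omega_t$ is convex for small $\lambda$. So $r_t=1/m_t$ by Blaschke's rolling theorem. Moreover $m_t\ge\kappa_*+\frac34\lambda^\alpha$, whereas $|A|\le\kappa_*+\frac14\lambda^\alpha$ outside a set of diameter $C\lambda$. Every maximum point lies in this set. Proposition \ref{prop:max} gives, almost everywhere,
\[
\dot m\le-c\lambda^\alpha\int_{C\lambda<|y|<8}|y|^{-n}\,dy+C\le-c\lambda^{\alpha-1}
\]
for small $\lambda$. At $t=\delta\lambda$ we obtain $r_t-r_0\ge c\lambda^\alpha\ge ct^\alpha$. \qed

\appendix
\section{Appendix. Proof of Proposition \ref{prop:local}}

Let $c^{j,\alpha}$ denote the little H\"older spaces on the smooth hypersurface $\Gamma_0$, and let $j\ge5$. For small $\phi\in c^{j+1,\alpha}$ consider the domain bounded by the normal graph of $\phi$, with normal $\nu_\phi$. Since $H\nu$ is orthogonal to the rigid fields, the stationary part of \eqref{eq:main} has a unique normalised solution $u_\phi$ there. For a parameter $a\in\R^n$ consider
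\[
\pa_t\phi=F(\phi,a):=\frac{\ip{u_\phi+a}{\nu_\phi}}{\ip{\nu_0}{\nu_\phi}},\qquad\phi(0)=0.
\]
For $a=0$ this is \eqref{eq:main}.

Pull the Stokes problem back to $\Omega_0$, and add a rigid body force as a Lagrange multiplier for the normalisation. By Schauder theory this gives an isomorphism that depends smoothly on $\phi$. So $F$ is smooth with values in $c^{j,\alpha}$.

The shape derivative of $u_\phi$ at $\phi=0$ in the direction $\psi$ solves the Stokes system. Its traction is $(\Delta_\Gamma\psi)\nu_0$ plus terms of order at most one in $\psi$. The map from traction to boundary velocity is a pseudodifferential operator of order $-1$. Its principal symbol is that of the half space, see \eqref{eq:half}. Hence $\pa_\phi F(0,0)$ has order one and principal symbol $-\frac12|\xi|-i\ip{u_0}\xi$. It therefore generates an analytic semigroup on every little H\"older space of non-integer order.

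These spaces are stable under continuous interpolation, so the Da Prato--Grisvard theorem applies (see \cite{Ang} and \cite[Section 8.4]{Lun}). It gives $\delta>0$ and, for small $a$, a unique solution
\[
\phi_a\in C([0,\delta];c^{j+1,\alpha})\cap C^1([0,\delta];c^{j,\alpha}),
\]
which depends smoothly on $a$.

Smoothness follows from the parameter trick \cite{Ang,EP}. By uniqueness, $\phi_a(t)$ describes $\Gamma_t+ta$. For $x\in\Gamma_0$ and $t>0$, the map $a\mapsto x+\phi_a(t,x)\nu_0(x)-ta$ on $T_x\Gamma_0$ is thus a smooth local graph parametrisation of $\Gamma_t$. Its derivatives are bounded locally uniformly in $t>0$. Near $t=0$ we get regularity of any given order by increasing $j$ and using uniqueness. Elliptic regularity now shows that $u$ and its flow $\Phi$ satisfy Definition \ref{def:sol} for every $k$. \qed

\end{document}
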